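\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\an}{\mathrm{an}}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Qpb}{\overline{\mathbf Q}_p}

\title{A short proof of resolution of non-singularities for Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note concerns the irreducible components that appear in the stable reductions of the finite étale covers of a hyperbolic curve $X$ over $\Qpb$. A.~Tamagawa showed that such a component can be placed above any closed point of the stable reduction of $X$ \cite[th.~0.2]{Tam}. For Mumford curves, E.~Lepage obtained the same conclusion with an arbitrary semistable model in place of the stable one \cite{Lep}. S.~Mochizuki and S.~Tsujimura have since extended his result to all hyperbolic curves \cite{MT}. We give a proof of Lepage's theorem in which no reduction of a cover has to be computed.

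The theorem is best stated on the Berkovich space $X^{\an}$. The components of the stable reduction of a hyperbolic curve $Y$ correspond to a finite set $V(Y)\subset Y^{\an}$ of points of type~2. Let $\widetilde V(X)\subset X^{\an}$ be the union of the images of the sets $V(Y)$, for all finite étale covers $Y$ of $X$.

\begin{thm}[{\cite[th.~0.1 and 2.7]{Lep}; th.~\ref{main} and cor.~\ref{lowgenus} below}]\label{intro}
Let $X$ be a hyperbolic curve whose smooth compactification is a Mumford curve over $\Qpb$. Then every point of type~$2$ of $X^{\an}$ belongs to $\widetilde V(X)$. In particular, $\widetilde V(X)$ is dense in $X^{\an}$.
\end{thm}

The statement about models follows, because the points that specialize to a given closed point of a model form a nonempty open set.

Instead of exhibiting points of $V(Y)$, we bound the disks contained in $Y^{\an}$. The complement of the skeleton of $Y$ is a union of open disks, so if the disk through a point $y$ has small image in $X^{\an}$, the image of the skeleton comes close to the image of $y$. The bound comes from an elementary inequality (lemma~\ref{key}): if $w$ is a function on a disk with $w(0)=1$, and the multiplicities of the zeros of $w^{p^n}-1$ are all divisible by a prime $\ell\neq p$, then
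\[|w^{p^n}-1|\leq p^{-n}.\]
We apply it to the covers obtained by pulling back multiplication by $p^n$ on a Jacobian. The hypothesis on multiplicities is arranged by solving one system of linear equations.

Several ideas are taken from \cite{Lep}: extracting $p^n$-th roots of theta functions of a finite topological cover, using linear algebra over $\Q_p$ to find a ramification index that is not a power of $p$, and recognizing a vertex by three branches of the skeleton. The use of Jacobians, and of covers whose genus is large compared with the degree of the base field, should be credited to \cite{MT}, whose method we describe from memory. Both papers turn the ramification index into a vertex by computing the reduction of a $\mu_{p^n}$-torsor and finding an Artin--Schreier curve of positive genus (\cite[prop.~2.4]{Lep}, \cite[\S1]{MT}). The Hodge--Tate criterion of \cite[\S1]{Lep2} rests on the same computation.

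Lemma~\ref{key} replaces that computation and the genus formula. Its proof is the familiar factorization used for Fermat equations in analytic functions, but we have not seen it applied to this problem. We also dispense with the other analytic step of \cite{Lep}, in which a torsor is built on a punctured line, transferred to $X$ by approximating a rational function by theta functions, and then descended. In its place we use the classical description of the Jacobian of a Mumford curve \cite{MD}. Unlike the earlier proofs, ours does not give equations for the new components.

\section{Disks and skeleta of Berkovich curves}

Curves are smooth, connected and defined over $\C_p$, with $|p|=p^{-1}$. A curve over $\Qpb$ is identified with its base change to $\C_p$, which has the same finite étale covers. A \emph{cover} is a connected finite étale cover. The powers of $p$ include $p^0=1$.

Let $\Delta$ be the open unit disk and, for $r\in p^{\Q}$, let $D_r$ be the closed disk of center $0$ and radius $r$. The supremum norm of $f=\sum c_kT^k$ on $D_r$ is $\|f\|_r=\max|c_k|r^k$. By Weierstrass preparation, a nonzero element of $O(D_r)$ is the product of a unit and of a polynomial whose roots lie in $D_r$. Every unit $u$ satisfies
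\begin{equation}\label{unit}
\|u-u(0)\|_r<|u(0)|,
\end{equation}
so $|u|$ is constant. If $u(0)=1$ and $a\in\Z_p$, the series $u^a=\sum\binom ak(u-1)^k$ therefore converges. It obeys the usual rules for exponents, and its logarithmic differential is $a\,du/u$. If $\ell\neq p$ is a prime, then $1/\ell\in\Z_p$, so every unit is an $\ell$-th power. Hence so is every nonzero function whose zeros all have multiplicity divisible by $\ell$.

We use the following standard facts on Berkovich curves \cite[ch.~3 and 4]{Ber}. The space $X^{\an}$ is Hausdorff and locally path connected, and $\Delta$ is simply connected. The points of type~2 are dense in $X^{\an}$, and so is $X(\Qpb)$ if $X$ is defined over $\Qpb$. A nonconstant morphism of curves is open and preserves the types of points. The group of a Galois cover acts transitively on each fiber.

If $X$ is hyperbolic, let $S(X)\subset X^{\an}$ be the skeleton of its stable model, marked at the punctures. It has the following properties \cite[\S\S3--4]{BPR}.
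\begin{itemize}
\item[(S1)] $S(X)$ is a connected finite graph with vertex set $V(X)$, having an open ray for each puncture. It is preserved by the automorphisms of $X$.
\item[(S2)] $S(X)$ contains no $\C_p$-point. Each connected component of $X^{\an}\setminus S(X)$ is isomorphic to $\Delta$, and its closure contains a point of $S(X)$.
\item[(S3)] If $\xi\in X^{\an}$ is any point of type~2, then $X^{\an}\setminus\{\xi\}$ has infinitely many connected components.
\end{itemize}

\section{Resolution of non-singularities}

\subsection{Definition and a criterion}

Following \cite{Lep}, we say that a hyperbolic curve $X$ satisfies \emph{resolution of non-singularities} if $\widetilde V(X)$ is the set of all points of type~2 of $X^{\an}$.

\begin{dfn}\label{shrink}
Let $M$ be a curve and let $x\in M(\C_p)$. We say that \emph{disks shrink at $x$} if, for every neighborhood $W$ of $x$ in $M^{\an}$, there are a cover $q:N\to M$ and a point $y\in q^{-1}(x)$ such that every morphism $\phi:\Delta\to N^{\an}$ with $\phi(0)=y$ satisfies $q\phi(\Delta)\subset W$.
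\end{dfn}

For proper Mumford curves, the next proposition is only needed with $h$ equal to the identity. The last paragraph of its proof is the argument of \cite[prop.~2.2]{Lep}.

\begin{prop}\label{criterion}
Let $h:X\to M$ be a nonconstant morphism of curves, with $X$ hyperbolic. If the points at which disks shrink are dense in $M^{\an}$, then $X$ satisfies resolution of non-singularities.
\end{prop}

\begin{proof}
Let $\xi\in X^{\an}$ be of type~2, and let $U_1,U_2,U_3$ be distinct components of $X^{\an}\setminus\{\xi\}$. As $h(U_i)$ is open, there is a $\C_p$-point $x_i\in U_i$ such that disks shrink at $h(x_i)$. Take a closed neighborhood $W_i$ of $h(x_i)$ that does not contain $h(\xi)$, and let $(N_i,y_i)$ be given by definition~\ref{shrink}. Choose a Galois cover $\pi:Y\to X$ that dominates, for each $i$, the component of $X\times_MN_i$ containing $(x_i,y_i)$.

Let $B_i$ be a component of $Y^{\an}\setminus S(Y)$ containing a point above $(x_i,y_i)$. By (S2) it is an open disk, which we may center at that point. Hence $h\pi$ maps $B_i$, and so its closure $\overline B_i$, into $W_i$. The connected set $\pi(\overline B_i)$ thus avoids $\xi$. It contains $x_i$, so it lies in $U_i$. Since $\overline B_i$ meets $S(Y)$, the three disjoint open subsets
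\[S_i=S(Y)\cap\pi^{-1}(U_i)\]
of $S(Y)$ are nonempty.

The boundary of $S_i$ in $S(Y)$ is nonempty because $S(Y)$ is connected. It is Galois invariant and contained in $\pi^{-1}(\xi)$, so it equals $\pi^{-1}(\xi)$. Let $\eta\in\pi^{-1}(\xi)$. If $\eta$ were not a vertex, some neighborhood $I$ of $\eta$ in $S(Y)$ would be an open interval containing no other point of $\pi^{-1}(\xi)$. Each $S_i$ would meet $I\setminus\{\eta\}$ and have no boundary point there, so it would contain one of the two halves of $I\setminus\{\eta\}$. This is impossible for three disjoint sets. Hence $\eta\in V(Y)$.
\end{proof}

\subsection{Roots of order $p^n$ on a disk}

\begin{lem}\label{key}
Let $\ell\neq p$ be a prime, let $n\geq1$, and let $w\in O(D_r)$ be nonconstant with $w(0)=1$. If every zero of $w^{p^n}-1$ has multiplicity divisible by $\ell$, then $\|w^{p^n}-1\|_r\leq p^{-n}$.
\end{lem}

\begin{proof}
No two of the factors $w-\zeta$ of $w^{p^n}-1$, for $\zeta\in\mu_{p^n}$, have a common zero. So each of them is an $\ell$-th power. Fix $\zeta\neq1$ and write $w-1=\alpha^\ell$ and $w-\zeta=\beta^\ell$. Then
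\[\prod_{\theta\in\mu_\ell}(\alpha-\theta\beta)=\alpha^\ell-\beta^\ell=\zeta-1,\]
so every $\alpha-\theta\beta$ is a unit. Fix $\theta\neq1$ in $\mu_\ell$. The unit $(\alpha-\theta\beta)/(\alpha-\beta)$ takes the value $\theta$ at $0$, because $\alpha(0)=0$. At a zero of $\beta$ it would take the value $1$, which \eqref{unit} forbids since $|1-\theta|=1$.

Thus $w-\zeta$ has no zero and is a unit. Applying \eqref{unit} to it gives $\|w-1\|_r<|1-\zeta|\leq1$ and $\|w-\zeta\|_r=|1-\zeta|$. Therefore
\[\|w^{p^n}-1\|_r\leq\prod_{\zeta\in\mu_{p^n}\setminus\{1\}}|1-\zeta|=|p^n|.\qedhere\]
\end{proof}

\begin{prop}\label{schwarz}
Let $f$ be a nonconstant power series converging near $0$, with $f(0)=1$. Assume that $e=\ord_0(f-1)$ is not a power of $p$. Then for every $\varepsilon>0$ there is $n\geq1$ with the following property: if $z,w\in O(\Delta)$ satisfy
\[z(0)=0,\qquad w(0)=1,\qquad w^{p^n}=f\circ z\ \text{ near }0,\]
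then $|z|<\varepsilon$ on $\Delta$.
\end{prop}

\begin{proof}
After decreasing $\varepsilon$, we may assume that $\varepsilon\in p^{\Q}$ and that $f-1=T^ev$ with $v$ a unit of $O(D_\varepsilon)$. Choose $n\geq1$ such that $p^{-n}<|v(0)|\varepsilon^e$.

Suppose that $z=\sum_{k\geq1}c_kT^k$ violates the conclusion. By continuity there is $r\in(0,1)$ with $\max|c_k|r^k=\varepsilon$, and this equality forces $r\in p^{\Q}$. Then $z$ maps $D_r$ into $D_\varepsilon$, so the identity of power series $w^{p^n}-1=z^e\cdot(v\circ z)$ holds in $O(D_r)$. The right side has norm $|v(0)|\varepsilon^e>p^{-n}$. The multiplicities of its zeros are divisible by $e$, which has a prime factor $\ell\neq p$. This contradicts lemma~\ref{key}.
\end{proof}

\subsection{The case of Mumford curves}

A \emph{Mumford curve} over $\Qpb$ is a proper curve having a semistable reduction whose components are all rational. Let $M$ be one of genus at least $2$, and let $x\in M(\Qpb)$. We recall two classical results, both of which are also treated in \cite{GvdP}.

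The first is Mumford's uniformization \cite{Mum}. Over some finite extension $K$ of $\Q_p$, one has $M^{\an}=\Omega/\Gamma_0$. Here $\Gamma_0\subset\PGL_2(K)$ is a Schottky group, free of rank at least $2$, and $\Omega\subset\PP^{1,\an}$ is the complement of its limit set. We enlarge $K$ so that a preimage of $x$ and a fixed point of a nontrivial element of $\Gamma_0$ are $K$-rational, and choose the coordinate $T$ so that they are $0$ and $\infty$. Thus $0\in\Omega$ lies above $x$ and $\infty\notin\Omega$. A subgroup $\Gamma\subset\Gamma_0$ of finite index is a Schottky group with the same limit set, and $\Omega/\Gamma$ is a cover $M_\Gamma$ of $M$. Its genus $g$ is the rank of $\Gamma$. So $g$ can be made arbitrarily large \emph{without changing $K$}.

The second is the theorem of Manin and Drinfeld \cite{MD}. Let $x_\Gamma\in M_\Gamma$ be the image of $0$, let $J$ be the Jacobian of $M_\Gamma$, and let $j:M_\Gamma\to J$ be the Abel--Jacobi map based at $x_\Gamma$. The theta functions attached to a basis of $\Gamma$ are invertible functions $u_1,\dots,u_g$ on $\Omega$, defined over $K$ and normalized by $u_i(0)=1$, such that:
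\begin{itemize}
\item[(J1)] the forms $du_i/u_i$ descend to a basis of the regular differentials on $M_\Gamma$;
\item[(J2)] $J^{\an}$ is the quotient of $(\Gm^{\an})^g$ by a lattice, and the map $(u_1,\dots,u_g):\Omega\to(\Gm^{\an})^g$ lifts $j$.
\end{itemize}
The quotient maps $\Omega\to M_\Gamma^{\an}$ and $(\Gm^{\an})^g\to J^{\an}$ are topological coverings and local isomorphisms.

\begin{lem}\label{count}
If $g>[K:\Q_p]\big(1+\frac{\log(2g-1)}{\log p}\big)$, there are $a_1,\dots,a_g\in\Z_p$ such that the function $f=\prod u_i^{a_i}$, defined near $0$, is nonconstant and $\ord_0(f-1)$ is not a power of $p$.
\end{lem}

\begin{proof}
For $a\in\Q_p^g$, expand $\omega_a=\sum a_i\,du_i/u_i$ at $0$ as $\sum_{k\geq1}c_k(a)T^{k-1}dT$. Each $c_k:\Q_p^g\to K$ is $\Q_p$-linear. Impose $c_k(a)=0$ for every $k\leq2g-1$ that is a power of $p$. This amounts to fewer than $g$ linear equations over $\Q_p$, so there is a nonzero solution $a$, which we scale to lie in $\Z_p^g$.

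By (J1), $\omega_a$ is a nonzero regular differential on a curve of genus $g$, so it vanishes at $0$ to order at most $2g-2$. The least $e$ with $c_e(a)\neq0$ is thus at most $2g-1$, and hence is not a power of $p$. Since $df/f=\omega_a$ and $f(0)=1$, we have $\ord_0(f-1)=e$.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a Mumford curve of genus at least $2$ over $\Qpb$. Then $M$ satisfies resolution of non-singularities, as does every hyperbolic curve with a nonconstant morphism to $M$.
\end{thm}

\begin{proof}
By proposition~\ref{criterion}, it suffices to show that disks shrink at every $x\in M(\Qpb)$. Take $K$ and $\Omega$ as above, then $\Gamma$ of rank large enough for lemma~\ref{count}, and let $f=\prod u_i^{a_i}$ be given by that lemma. Given a neighborhood $W$ of $x$, choose $\varepsilon>0$ such that the disk $|T|<\varepsilon$ lies in $\Omega$ and maps into $W$. Let $n$ be given by proposition~\ref{schwarz} for $f$ and $\varepsilon$.

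Let $N$ be the component of
\[\{(m,P)\in M_\Gamma\times J\ :\ j(m)=p^nP\}\]
containing $y=(x_\Gamma,0)$. Multiplication by $p^n$ on $J$ is finite étale, so $N$ is a cover of $M_\Gamma$, and hence of $M$.

Let $\phi:\Delta\to N^{\an}$ be a morphism with $\phi(0)=y$. As $\Delta$ is simply connected, the two coordinates of $\phi$ lift to morphisms
\[z:\Delta\to\Omega\subset\mathbf A^{1,\an},\qquad(w_1,\dots,w_g):\Delta\to(\Gm^{\an})^g,\]
with $z(0)=0$ and $w_i(0)=1$. By (J2), the maps $(w_i^{p^n})_i$ and $(u_i\circ z)_i$ lift the same map $\Delta\to J^{\an}$. They agree at $0$, so they are equal. The function $w=\prod w_i^{a_i}\in O(\Delta)$ therefore satisfies $w(0)=1$ and $w^{p^n}=f\circ z$ near $0$. By proposition~\ref{schwarz}, $|z|<\varepsilon$ on $\Delta$. So the image of $\Delta$ in $M^{\an}$ lies in $W$.
\end{proof}

This proves theorem~\ref{intro} in genus at least $2$, with or without punctures. As observed in \cite{Lep}, the punctured curves of smaller genus are reached by passing to a cover.

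\begin{cor}\label{lowgenus}
Resolution of non-singularities holds for every hyperbolic curve $X$ with a nonconstant morphism to $U=\PP^1\setminus\{0,1,\infty\}$, and for every hyperbolic curve of genus $0$ or $1$.
\end{cor}

\begin{proof}
By definition, the property descends from a cover of $X$ to $X$. For large $m$, the plane quartic
\[M:\quad T_0T_1T_2(T_0+T_1+T_2)+p^m(T_0^4+T_1^4+T_2^4)=0\]
is smooth, since a pencil with one smooth member has only finitely many singular ones. It reduces to four lines in general position, so it is a Mumford curve of genus $3$. It is defined over $\Q$, so by Belyi's theorem \cite{Bel} some Zariski open subset $M^\circ\subset M$ is a cover of $U$. Given a nonconstant morphism $X\to U$, any component of $X\times_UM^\circ$ is a cover of $X$ to which theorem~\ref{main} applies.

A hyperbolic curve of genus $0$ embeds in $U$. A hyperbolic curve of genus $1$ lies in $E\setminus\{0\}$ for an elliptic curve $E$. Its preimage under multiplication by $2$ is a cover contained in $E\setminus E[2]$, which the abscissa of a Legendre equation of $E$ maps to $U$.
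\end{proof}

\end{document}
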